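\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\hi}{{\hat\iota}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\bp}{\bar\psi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\LE}{L\!E}

\title[Lifespan for the Strauss type wave system]{An elementary proof of the lifespan bounds for the Strauss type wave system on asymptotically flat space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

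\begin{abstract}
We give an elementary proof of the lower bounds of Dai, Fang and Wang for the lifespan of small solutions to the Strauss type system, with powers $2\le p_1\le p_2$, on $(1+3)$-dimensional asymptotically flat space-times. Microlocal estimates and interpolation theory are replaced by the classical local energy estimate, its dual, and averaging in the radial variable. The proof needs neither compactly supported data nor a stationary metric, and it gives the sharp lifespan on the critical curve when $p_1>2$. When $p_1=2$ and $p_2\ge7/2$, the energy of one component grows, which the earlier argument does not account for. We settle this range by a transport estimate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small solutions of the system
\begin{equation}\label{sys}
\square_\g u_\iota=F_{p_\iota}(u_\hi),\qquad (u_\iota,\pa_tu_\iota)|_{t=0}=(f_\iota,g_\iota),\qquad \iota=1,2,\quad \hi=3-\iota,
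\end{equation}
on a smooth asymptotically flat space-time $(\R^+\times\Sigma,\g)$. Here $\Sigma$ is $\R^3$ or the exterior of a smooth compact set $\mathcal K$, the powers satisfy $2\le p_1\le p_2$, and $F_p\in C^2$ obeys
\begin{equation}\label{Fp}
|F_p^{(j)}(u)|\les|u|^{p-j},\qquad j=0,1,2,\quad |u|\ll1 .
\end{equation}
The main theorem of Dai, Fang and Wang \cite[Theorem 1.2]{DFW} bounds the lifespan of \eqref{sys} from below. Our purpose is to prove that theorem, in a stronger form, by simpler means.

\subsection{History and some discussion}\label{hist}

For a single equation on Minkowski space, John \cite{John} found the critical power $1+\sqrt2$ and Zhou \cite{Zhou} the critical lifespan. For the system, the relevant quantity is
\[
\sigma=\frac{p_2+2+1/p_1}{p_1p_2-1}-1;
\]
see \cite{DGM,AKT}. Small solutions are global if $\sigma<0$. For data of size $\ep$, the lifespan is in general of order $\ep^{-1/\sigma}$ if $\sigma>0$. If $\sigma=0$, its logarithm is of order $\ep^{-p_1(p_1p_2-1)}$ when $p_1<p_2$, and $\ep^{-p_1(p_1-1)}$ when $p_1=p_2$.

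On curved backgrounds, the established method joins the weighted Strichartz estimates of \cite{FW,HMSSZ} near infinity to a local energy estimate in a bounded region \cite{LMSTW,MW}. It was used by Wang \cite{W} for the scalar lifespan, by Metcalfe and Spencer \cite{MSp} for $\sigma<0$ and $p_1>2$, and in \cite{DFW} for $p_1\ge2$. The proof in \cite{DFW} rests on the microlocal estimates of Metcalfe and Tataru \cite{MT} at fractional regularity, on real and complex interpolation of the associated spaces, and on weighted trace and Stein--Weiss inequalities.

Adamson, Metcalfe and Wang \cite{AMW} recently avoided weighted Strichartz estimates for a damped scalar equation on Minkowski space, with supercritical power and compactly supported data. They use the $r^p$ weights of \cite{DR}, ghost weights and the scaling vector field. The hypotheses below do not control $t\pa_t\g$, so that vector field is not available here.

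We keep the division of space from \cite{LMSTW,MW}, but use only the energy level and the $L^2$ level of regularity. The second follows from the first by duality, as was observed for vanishing data in \cite{LMSTW,DFW}. For each length $\lambda$, we estimate the radial average of the source over intervals of length $\lambda$ at the energy level, and the remainder at the $L^2$ level. This bounds the oscillation of the solution at scale $\lambda$, and a one-dimensional inequality converts such bounds into $L^m$ bounds. What remains is a dyadic version of John's iteration.

The splitting is the one in Peetre's $K$-functional, and the one-dimensional inequality is a discrete Besov embedding; see \cite{BL}. Related trace inequalities appear in \cite{LZ,HWY}, and data in $\dot B^s_{2,p}$ appear in a remark of \cite{W}. We need no theorem from interpolation theory.

\subsection{Hypotheses}

The letters $\rho,\lambda,N$ denote numbers in $\{1,2,4,\dots\}$. With $r=|x|$, let $A_1=\Sigma\cap\{r<2\}$, and $A_\rho=\Sigma\cap\{\rho\le r<2\rho\}$ for $\rho\ge2$. We write $a\in S^k$ if
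\[
\sum_\rho\rho^{|\alpha|-k}\sup_{\R^+\times A_\rho}|\pa^\alpha a|<\infty\qquad\text{for every }\alpha .
\]

\begin{hyp}[Space-time assumption]
With $\m$ the Minkowski metric and $\gamma^1$ spherically symmetric,
\begin{equation}\tag{H1}\label{H1}
\g=\m+\gamma^1+\gamma^2,\qquad \gamma^1_{\mu\nu}\in S^0,\quad\gamma^2_{\mu\nu}\in S^{-1}.
\end{equation}
\end{hyp}

\begin{hyp}[Local energy assumption]
For some $R_1$, the norm
\[
\|u\|_{\LE}=\|\pa u\|_{L^\infty L^2}+\sup_\rho\rho^{-\frac12}\|\pa u\|_{L^2L^2(A_\rho\cap\{r\ge R_1\})}+\sup_\rho\rho^{-\frac32}\|u\|_{L^2L^2(A_\rho)}
\]
of the solution of $\square_\g u=F$ with data $(f,g)$ satisfies
\begin{equation}\tag{H2}\label{H2}
\|\pa^{\le k}u\|_{\LE}\les\|(f,g)\|_{H^{k+1}\times H^k}+\|\pa^{\le k}F\|_{L^1L^2},\qquad k=0,2 .
\end{equation}
\end{hyp}

These follow from the first two hypotheses of \cite{DFW}. As there, solvability of the linear problem is part of the setting. If $\pa\mathcal K$ requires a boundary condition, it is understood to be linear, homogeneous and preserved under multiplication by functions of $t$, like the Dirichlet condition, and data are understood to be compatible with it. Extending $F$ past time $T$ shows that \eqref{H2} holds uniformly on $[0,T]$, for $T>0$ if $k=0$ and for $T\ge1$ if $k=2$.

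\subsection{Main results}

The first result is a linear estimate. The norm $\|u\|_{m,\rho}$, defined in \eqref{norm}, is essentially the $L^m(dt\,dr)$ norm of $ru$ on $[0,T]\times A_\rho$, with two derivatives. The data norm $D^s$, defined in \eqref{data}, is that of \cite{DFW}. We put $\rho_T=\min(\rho,T)$.

\begin{thm}\label{T1}
Assume \eqref{H1} and \eqref{H2}. Let $T\ge1$, $2\le m<\infty$, $s<1$ and $a:=s-\frac12+\frac1m\ge0$, and set
\[
X_{m,s}(u,\rho)=\rho_T^{-1/m}\rho^{-a}\|u\|_{m,\rho}.
\]
If $\square_\g u=F$ with data $(f,g)$, and $b_\rho=\|F\|_{1,\rho}$, then, uniformly in $T$,
\[
\|Z^{\le2}u\|_{\LE}+\sup_\rho X_{m,s}(u,\rho)\les\|(f,g)\|_{D^s}+
\begin{cases}
\|\rho^{1/2}b_\rho\|_{\ell^1},&s=0,\\
\|\rho^{1/2-s}b_\rho\|_{\ell^m},&0<s<\frac12,\\
\|b_\rho\|_{\ell^1},&s\ge\frac12 .
\end{cases}
\]
When $a>0$ there are two refinements:
\begin{enumerate}
\item[(i)] the $\ell^m$ norm on the right may be replaced by the $\ell^\infty$ norm;
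\item[(ii)] if $F=0$, the supremum on the left may be replaced by the $\ell^m$ norm.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
Assume \eqref{H1} and \eqref{H2}, and let $2\le p_1\le p_2$. For regular data of small size $\ep$, which need not be compactly supported, \eqref{sys} has a solution up to the time
\begin{equation}\label{life}
T_\ep=\begin{cases}
c\ep^{-1/\sigma},&\sigma>0,\\
\exp(c\ep^{-p_1(p_1-1)}),&\sigma=0,\ p_1=p_2,\\
\exp(c\ep^{-p_1(p_1p_2-1)}),&\sigma=0,\ 2<p_1<p_2,\\
\exp(c\ep^{-5}),&\sigma=0,\ p_1=2,\\
\infty,&\sigma<0 .
\end{cases}
\end{equation}
\end{thm}

\begin{remark}
The precise statement is Theorem \ref{T3}. For $\sigma=0$, the exponent obtained in \cite{DFW} is $2(p_1-1)$, with an arbitrarily small loss if $p_1=2$. Thus Theorem \ref{T2} contains \cite[Theorem 1.2]{DFW}, and by Section \ref{hist} it is sharp in general except at $(p_1,p_2)=(2,7/2)$. For the scalar equation with $p=1+\sqrt2$, it improves the bound $\exp(c\ep^{-2\sqrt2})$ of \cite{W,DFW} to the sharp $\exp(c\ep^{-2-\sqrt2})$. The microlocal norms of \cite{DFW} play no role here, so we neither use nor reprove the estimates stated in those norms.
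\end{remark}

\begin{remark}
For $p_1=2$ and $\sigma\le0$, that is $p_2\ge7/2$, the restatement \cite[Theorem 4.1]{DFW} needs correction. It asserts that $\|Z^{\le2}u_1\|_{\LE}\les\ep$, and for stationary split metrics it admits all data that are small in $D^{s_\iota}$. Section \ref{examples} shows that on Minkowski space the first assertion is false, and that such data need not produce small solutions. We prove existence in this range under a weighted condition on $(f_2,g_2)$, which compactly supported data satisfy. This is the only purpose of Sections \ref{quad}--\ref{pfquad}. A similar growth of one component is handled in \cite{DLW}, for radial Minkowski systems with derivative nonlinearities, by weights adapted to null directions.
\end{remark}

\section{Notations}

We write $x=r\omega$, $\pa=(\pa_t,\nabla)$, $\Omega=x\times\nabla$, $Y=(\nabla,\Omega)$ and $Z=(\pa,\Omega)$. A symbol such as $Z^{\le k}u$ stands for all $Z^\alpha u$ with $|\alpha|\le k$. Time norms are taken over $[0,T]$, and implicit constants never depend on $T$. The norms $L^2_{r,\omega}$ and $L^2_{t,\omega}$ use the measures $dr\,d\omega$ and $dt\,d\omega$. In particular $\|u\|_{L^2}=\|ru\|_{L^2_{r,\omega}}$.

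A fixed dilation of $(t,x)$ changes only constants. After a large one we may assume that $\mathcal K\subset\{r<1/2\}$, that $R_1\le1$, and that finitely many of the sums in \eqref{H1}, restricted to $r\ge1/2$, are as small as we please. We can then choose a metric on $\R^+\times\R^3$ which is close to $\m$ and equals $\g$ for $r\ge1$. Its wave operator is denoted by $P$. Let $\bp(r)$ be smooth and nondecreasing, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$.

Divide space into the layers $\Gamma_1=A_1$ and $\Gamma_j=\{j\le r<j+1\}$, $j\ge2$, and put
\begin{gather}
\|u\|_{m,\rho}=\Big(\int_0^T\sum_{\rho\le j<2\rho}\|Z^{\le2}u(t)\|_{L^2(\Gamma_j)}^m\,dt\Big)^{1/m},\label{norm}\\
\|(f,g)\|_{D^s}=\|Y^{\le2}(f,g)\|_{H^1\times L^2}+\|\bp Y^{\le2}g\|_{\dot H^{s-1}}.\label{data}
\end{gather}
For functions on $[0,T]\times\R^3$, where $A_1$ means $\{r<2\}$, we use
\begin{gather*}
\|w\|_E=\|w\|_{L^\infty L^2}+\sup_\rho\rho^{-\frac12}\|w\|_{L^2L^2(A_\rho)},\qquad
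\|w\|_{E^1}=\|\pa w\|_E+\|\langle r\rangle^{-1}w\|_E,\\
\|G\|_{E^*}=\inf_{G=G_1+G_2}\Big(\|G_1\|_{L^1L^2}+\sum_\rho\rho^{\frac12}\|G_2\|_{L^2L^2(A_\rho)}\Big).
\end{gather*}
The norm of $E$ is dual to that of $E^*$.

Finally, $\Pi_\lambda v$ is obtained from $v(r,\omega)$ by taking its mean in $r$ on each interval $[k\lambda,(k+1)\lambda)$ with $k\ge1$, and by setting it to zero for $r<\lambda$. This is an orthogonal projection in $L^2_{r,\omega}$.

\section{Proof of Theorem \ref{T1}}

We state the steps first and prove them afterwards. Throughout, $u,F,f,g,b_\rho$ are as in the theorem, and $\cE=\|Z^{\le2}u\|_{\LE}$.

The one outside input is the classical local energy estimate, which is proved by integration by parts with a radial multiplier \cite{MS}. We quote it in the form \cite[Lemma 5.8]{W}.

\begin{lemma}\label{LE}
Let $Q=\pa_t^2-\Delta+h_0^{\mu\nu}\pa_\mu\pa_\nu+h_1^\mu\pa_\mu+h_2$ on $[0,T]\times\R^3$, with $h_0$ symmetric. If
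$\sum_{k\in\mathbb Z}\sup_{r\sim2^k}(|h_0|+r|\pa h_0|+r|h_1|+r^2|h_2|)$
is sufficiently small, then
\[
\|w\|_{E^1}\les\|\pa w(0)\|_{L^2}+\|Qw\|_{E^*}.
\]
\end{lemma}

The lemma applies to $-P$ and to its formal adjoint $-P^*$, in both time directions. It also allows rotations to be inserted in \eqref{H2}. This is \cite[Theorem 5.9]{W}, whose short proof we recall below.

\begin{lemma}\label{VF}
$\cE\les\|Y^{\le2}(f,g)\|_{H^1\times L^2}+\|Z^{\le2}F\|_{L^1L^2}$.
\end{lemma}

The main step is a splitting at each scale. Put
\begin{gather*}
d_\lambda=\|Y^{\le2}(f,g)\|_{H^1\times L^2}+\big\|\min(\lambda,|\xi|^{-1})(\bp\Omega^{\le2}g)^\wedge\big\|_{L^2},\\
k_\lambda=d_\lambda+\sum_\rho\min(\lambda,\rho)^{1/2}b_\rho .
\end{gather*}
By Lemma \ref{VF}, $\cE\les k_1\le k_\lambda$.

\begin{lemma}\label{split}
For each $\lambda$ and $|\alpha|\le2$, we can write $\bp Z^\alpha u=W_0+W_1$ with
\[
\|W_0\|_E+\lambda\|W_1\|_{E^1}\les k_\lambda .
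\]
\end{lemma}

\begin{lemma}\label{oneD}
Let $v\in L^2_{r,\omega}([\rho,2\rho)\times S^2)$. Put $e_\lambda=\|v-\Pi_\lambda v\|_{L^2_{r,\omega}}$ for $\lambda<\rho$, and $e_\rho=\|v\|_{L^2_{r,\omega}}$. Then, for $2\le m<\infty$,
\[
\sum_{\rho\le j<2\rho}\|v\|^m_{L^2_{r,\omega}(\Gamma_j)}\les\sum_{\lambda\le\rho}\lambda^{1-m/2}e_\lambda^m .
\]
\end{lemma}

The last two lemmas give the following bounds, from which Theorem \ref{T1} follows by summation.

\begin{prop}\label{shell}
Let $h_\rho=\|Z^{\le2}u\|_{L^\infty L^2(A_\rho)}$. Then
\begin{equation}\label{sh2}
h_\rho+\rho_T^{-1/2}\|u\|_{2,\rho}\les k_\rho,
\end{equation}
and, for $2\le m<\infty$,
\begin{equation}\label{shm}
\|u\|_{m,\rho}^m\les\rho_T\sum_{\lambda\le\rho}\lambda^{1-m/2}k_\lambda^2\min(k_\lambda,h_\rho)^{m-2}.
\end{equation}
\end{prop}

\subsection{Proof of Lemma \ref{VF}}

Rotations commute with $\square_{\m+\gamma^1}$, and a translation falling on a coefficient gains a factor $1/r$. Hence $P(\bp Z^\alpha u)=\bp Z^\alpha F+H$ for $|\alpha|\le2$, where
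\begin{equation}\label{comm}
H=[\square_\g,\bp]Z^\alpha u+\bp\sum_{|\beta|\le1}(S^{-1}\pa^2+S^{-2}\pa)Z^\beta u .
\end{equation}
Here $S^k$ stands for a coefficient in that class, and these coefficients are small. So, with $\delta$ small,
\[
\|H\|_{E^*}\le C\|\pa^{\le2}u\|_{\LE}+\delta\|\bp Z^{\le2}u\|_{E^1}.
\]
Apply Lemma \ref{LE} and absorb the last term, which is finite on bounded time intervals by the usual regularity theory. Time derivatives of $u$ at $t=0$ are bounded using the equation and $\|Z^{\le1}F(0)\|_{L^2}\les\|Z^{\le2}F\|_{L^1L^2}$. Finally, \eqref{H2} controls $\|\pa^{\le2}u\|_{\LE}$, and with it the region $r\le2$. \qed

\subsection{Proof of Lemma \ref{split}}

If $Z^\alpha$ contains a translation, then $\|\bp Z^\alpha u\|_E\les\cE$ and we take $W_1=0$. So let $Z^\alpha=\Omega^\alpha$, and put $G=r\bp\Omega^\alpha F$. The Cauchy--Schwarz inequality on each layer gives
\[
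\int_0^T\!\!\int_\rho^{2\rho}\|G\|_{L^2_\omega}\,dr\,dt\les b_\rho .
\]
Let $g^\lambda$ be the part of $\bp\Omega^\alpha g$ with frequencies $|\xi|\le1/\lambda$, and define $W_1$ by
\[
PW_1=r^{-1}\Pi_\lambda G,\qquad (W_1,\pa_tW_1)|_{t=0}=(0,g^\lambda).
\]
Averaging over intervals of length $\lambda$ maps $L^1_r$ to $L^2_r$ with norm $\lambda^{-1/2}$. By Lemma \ref{LE},
\[
\lambda\|W_1\|_{E^1}\les\lambda\|g^\lambda\|_{L^2}+\lambda^{1/2}\sum_{\rho\ge\lambda}b_\rho\les k_\lambda .
\]

We estimate $W_0=\bp\Omega^\alpha u-W_1$ by duality. Let $\Psi$ be a test function with $\|\Psi\|_{E^*}\le1$, and solve $P^*\phi=\Psi$ with zero data at $t=T$. Then $\|\phi\|_{E^1}\les1$ by Lemma \ref{LE}. Green's formula reads
\[
\iint W_0\Psi\,dx\,dt=\iiint G\,(1-\Pi_\lambda)(r\phi)\,dr\,d\omega\,dt+\iint H\phi\,dx\,dt+I_0,
\]
where $I_0$ is the boundary term at $t=0$. We bound the three terms in turn.

First, for fixed $t$ and $r$, the fundamental theorem of calculus gives
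\[
\|(1-\Pi_\lambda)(r\phi)\|_{L^2_\omega}\le\min(r,\lambda)^{1/2}\|\pa_r(r\phi)\|_{L^2_{r,\omega}}\les\min(r,\lambda)^{1/2}.
\]
So the first term is $O(\sum_\rho\min(\lambda,\rho)^{1/2}b_\rho)$.

Second, write \eqref{comm} as $H=\pa_\mu H^\mu+H'$, with $H^\mu=\bp S^{-1}\pa Z^{\le1}u$. Then $H'$ consists of terms $S^{-2}\pa Z^{\le1}u$ supported in $r\ge1$, and terms $O(|\pa^{\le1}Z^{\le2}u|)$ supported in $1\le r\le2$. Therefore
\[
\|rH^0(0)\|_{L^2}+\sum_\rho\Big(\rho^{\frac12}\|H^\mu\|_{L^2L^2(A_\rho)}+\rho^{\frac32}\|H'\|_{L^2L^2(A_\rho)}\Big)\les\cE .
\]
One integration by parts shows that the second term is $O(\cE)$.

Third, after spatial derivatives are moved off $W_0$, the term $I_0$ takes the form
\[
\int_{t=0}\Big(a^{00}\phi\,\pa_tW_0+W_0\,O\big(|\pa\phi|+\langle r\rangle^{-1}|\phi|\big)\Big)dx,
\]
with $|a^{00}|+\langle r\rangle|\nabla a^{00}|\les1$. Since $\|a^{00}\phi(0)\|_{\dot H^1}\les1$, we get
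\[
|I_0|\les\|\bp\Omega^\alpha g-g^\lambda\|_{\dot H^{-1}}+\|\bp\Omega^\alpha f\|_{L^2}\les d_\lambda .
\]
Thus $\|W_0\|_E\les k_\lambda$. \qed

\subsection{Proof of Lemma \ref{oneD}}

Let $v_\lambda=\Pi_\lambda v$ for $\lambda<\rho$, and $v_\rho=0$. For dyadic $n\le\rho$,
\[
v=(v-v_n)+\sum_{n\le\lambda<\rho}(v_\lambda-v_{2\lambda}).
\]
The function $v_\lambda-v_{2\lambda}$ is constant in $r$ on intervals of length $\lambda$. So its norm on any one layer is at most $\lambda^{-1/2}(e_\lambda+e_{2\lambda})$. Among any $n$ layers, there is one on which $v-v_n$ has norm at most $n^{-1/2}e_n$. Hence the $n$-th largest of the numbers $\|v\|_{L^2_{r,\omega}(\Gamma_j)}$, which we call $U_n$, satisfies
\[
n^{1/m}U_n\les\sum_{n\le\lambda\le\rho}(n/\lambda)^{1/m}\,\lambda^{1/m-1/2}e_\lambda .
\]
The sum to be estimated is at most $\sum_{n\ \mathrm{dyadic}}nU_n^m$, and Young's convolution inequality finishes the proof. \qed

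\subsection{Proof of Proposition \ref{shell}}

For $\rho=1$, use $\cE\les k_1$ with the inequalities of Hardy and H\"older. For $\rho\ge2$, apply Lemma \ref{oneD} to $v=rZ^\alpha u(t)$. Split $Z^\alpha u$ at scale $\lambda\le\rho$ by Lemma \ref{split}. Using Poincar\'e's inequality if $\lambda<\rho$, and $r<2\rho$ if $\lambda=\rho$, we find
\[
e_\lambda(t)\les\|W_0(t)\|_{L^2(A_\rho)}+\lambda\|(\nabla W_1,r^{-1}W_1)(t)\|_{L^2(A_\rho)}.
\]
Since $\|w\|_{L^2L^2(A_\rho)}\le\rho_T^{1/2}\|w\|_E$, it follows that
\[
\|e_\lambda\|_{L^\infty_t}+\rho_T^{-1/2}\|e_\lambda\|_{L^2_t}\les k_\lambda .
\]
For $\lambda=\rho$ this is \eqref{sh2}. As $e_\lambda\le h_\rho$, it also gives $\int e_\lambda^m\,dt\les\rho_Tk_\lambda^2\min(k_\lambda,h_\rho)^{m-2}$, and hence \eqref{shm}. \qed

\subsection{End of the proof}

Each of the three source norms in Theorem \ref{T1} dominates $\sum b_\rho$, as does the norm in (i). So Lemma \ref{VF} bounds $\cE$. If $s=0$, then $m=2$ and $d_\rho\les\|(f,g)\|_{D^0}$, and \eqref{sh2} is the desired estimate. If $s>0$, then \eqref{shm} gives
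\[
X_{m,s}(u,\rho)^m\les\sum_{\lambda\le\rho}(\lambda/\rho)^{ma}(\lambda^{-s}k_\lambda)^m .
\]
Summing a geometric series for each $\xi$, we have $\|\lambda^{-s}d_\lambda\|_{\ell^2}\les\|(f,g)\|_{D^s}$. The rest of $\lambda^{-s}k_\lambda$ is
\[
\sum_\rho\min\big((\lambda/\rho)^{1/2-s},(\rho/\lambda)^s\big)\,\rho^{1/2-s}b_\rho\qquad(0<s<\tfrac12),
\]
which is the convolution of $\rho^{1/2-s}b_\rho$ with a summable kernel. For $s\ge1/2$ it is at most $\sum b_\rho$, and then $a>0$. All assertions now follow from Young's inequality, since $(\lambda/\rho)^{ma}$ is bounded, and is summable when $a>0$. \qed

\section{Restatement and proof of Theorem \ref{T2}}

\subsection{Restatement}

As in \cite{DFW}, let
\[
s_\iota=\frac32+\sigma-\frac{2(p_\iota+1)}{p_1p_2-1}.
\]
We abbreviate $X_\iota=X_{p_\hi,s_\iota}$ and $\|u\|_{U_\iota}=\sup_\rho X_\iota(u,\rho)$.

\begin{thm}\label{T3}
Assume \eqref{H1} and \eqref{H2}, and let $2\le p_1\le p_2$. There are $c,\ep_0>0$ with the following property. Suppose that
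\[
\sum_\iota\|(f_\iota,g_\iota)\|_{D^{s_\iota}}\le\ep\le\ep_0 .
\]
If $p_1=2$ and $\sigma\le0$, suppose also that
\begin{equation}\label{weight}
\|r\nabla f_2\|_{L^2}+\|rg_2\|_{L^2}\le\ep .
\end{equation}
Then \eqref{sys} has a solution on $[0,T_\ep)$, with $T_\ep$ given by \eqref{life}, and it is unique among bounded solutions with $\pa^{\le1}u_\iota\in C_tL^2$. For $1\le T<T_\ep$,
\begin{equation}\label{bounds}
\|u_\iota\|_{L^\infty_{t,x}}+\|u_\iota\|_{U_\iota}+\|Z^{\le2}u_\iota\|_{\LE}\les\ep,
\end{equation}
where the last term is omitted for $\iota=1$ if $p_1=2$ and $\sigma\le0$.
\end{thm}

\subsection{Preparation}

Multiplying $F_p$ by a cutoff, we may assume that it is globally Lipschitz and satisfies \eqref{Fp} everywhere. By \eqref{bounds}, the cutoff does not affect the solution.

The Sobolev inequalities on $[j,j+1]\times S^2$, or on $\Gamma_1$, give
\begin{equation}\label{sob}
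\|u\|_{L^\infty(\Gamma_j)}+j^{-1/2}\|Zu\|_{L^4(\Gamma_j)}\les j^{-1}\|Z^{\le2}u\|_{L^2(\Gamma_j)}.
\end{equation}
In particular $|u|\les\|Z^{\le2}u\|_{\LE}$, by Hardy's inequality. Since
\[
|Z^{\le2}F_p(u)|\les|u|^{p-1}|Z^{\le2}u|+|u|^{p-2}|Zu|^2,
\]
\eqref{sob} also yields our only nonlinear estimate:
\begin{equation}\label{nl}
\|F_p(u)\|_{m,\rho}\les\rho^{1-p}\|u\|_{mp,\rho}^p,\qquad 1\le m<\infty .
\end{equation}

Direct computation gives
\begin{gather*}
s_2=\frac12-\frac1{p_1},\qquad s_1=\frac52-p_1-\sigma(p_1-1)<\frac12+\frac1{p_1},\\
s_1-\Big(\frac12-\frac1{p_2}\Big)=\frac{(p_2-p_1)(p_2+1/p_1)}{p_2(p_1p_2-1)}\ge0 .
\end{gather*}
So Theorem \ref{T1} applies to $(m,s)=(p_\hi,s_\iota)$, with $a>0$ for $\iota=1$ when $p_1<p_2$. We also have $\frac72-s_\iota-p_\iota(\frac32-s_\hi)=\sigma(p_\iota-1)$, so \eqref{nl} becomes
\begin{equation}\label{key}
\rho^{1/2-s_\iota}\|F_{p_\iota}(u)\|_{1,\rho}\les\frac{\rho_T}{\rho}\,\rho^{\sigma(p_\iota-1)}X_\hi(u,\rho)^{p_\iota}.
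\end{equation}

Fix $1\le T<T_\ep$. Given $u_2$, solve the first equation of \eqref{sys} for $u_1$. Then solve the second equation with this $u_1$, and call the result $\Phi(u_2)$. Start the iteration of $\Phi$ from the free solution with data $(f_2,g_2)$. By \eqref{H2} with $k=0$, any solution $w$ with zero data satisfies
\[
\|\pa^{\le1}w(t)\|_{L^2}\le C_T\int_0^t\|\square_\g w\|_{L^2}\,dt'.
\]
As the nonlinearities are Lipschitz, the differences of consecutive iterates decay factorially. So the iterates converge in the energy space. The same inequality gives uniqueness, and uniform bounds pass to the limit by weak lower semicontinuity.

It therefore suffices to find a ball, of radius $M\ep$, which contains the free solution, is preserved by $\Phi$, and on which $u_1$ and $\Phi(u_2)$ obey \eqref{bounds}. Below, $C$ is independent of $M$, and $o(\ep)$ denotes a quantity whose ratio to $\ep$ tends to zero as $c,\ep\to0$ with $M$ fixed. We shall show that $\Phi(u_2)$ has norm at most $C\ep+o(\ep)$, and then take $M=2C$.

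\subsection{Proof of Theorem \ref{T3} with $p_1>2$ or $\sigma>0$}

We use the ball $\|u_2\|_{U_2}\le M\ep$. Theorem \ref{T1} and \eqref{key} show that the solution $u_\iota$ with source $F_{p_\iota}(u_\hi)$ satisfies
\[
\|u_\iota\|_{U_\iota}+\|Z^{\le2}u_\iota\|_{\LE}\les\ep+C_\iota(T)\|u_\hi\|_{U_\hi}^{p_\iota},
\]
where $C_\iota(T)$ is as follows.

If $\sigma>0$, then $s_\iota<1/2$ and $\sigma(p_\iota-1)<3/4$. The $\ell^1$ norm of \eqref{key} gives $C_\iota(T)=T^{\sigma(p_\iota-1)}$.

If $\sigma<0$, then $C_\iota(T)=1$. For $s_\iota<1/2$, sum \eqref{key} again. For $s_1\ge1/2$, use $\|F_{p_1}(u_2)\|_{1,\rho}\les\rho^{2-p_1}\|u_2\|_{U_2}^{p_1}$ and $p_1>2$.

If $\sigma=0$, then $0<s_\iota<1/2$, and $C_\iota(T)=\|\rho_T/\rho\|_{\ell^{p_\hi}}\approx\ln^{1/p_\hi}(2T)$.

For $\sigma\ne0$, and for $\sigma=0$ with $p_1=p_2$, the choice \eqref{life} makes $C_\iota(T)\ep^{p_\iota}=o(\ep)$, which is what we need.

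There remains the case $\sigma=0$, $2<p_1<p_2$. Apply (ii) of Theorem \ref{T1} to the free part of $u_1$, and (i) to the rest. This gives $\|Z^{\le2}u_1\|_{\LE}\le C\ep+o(\ep)$ and
\[
X_1(u_1,\rho)\les\ep c_\rho+(M\ep)^{p_1},\qquad\|c_\rho\|_{\ell^{p_2}}\le1 .
\]
Inserting this in \eqref{key}, we obtain
\[
\|\Phi(u_2)\|_{U_2}+\|Z^{\le2}\Phi(u_2)\|_{\LE}\les\ep+\ep^{p_2}+(M\ep)^{p_1p_2}\ln^{1/p_1}(2T).
\]
By \eqref{life}, this is at most $C\ep+o(\ep)$. \qed

\subsection{Proof of Theorem \ref{T3} with $p_1=2$ and $\sigma\le0$}\label{quad}

Now $q:=p_2\ge7/2$, $s_2=0$ and $s_1=1/2-\sigma$. Each shell $A_N$ with $N\le T$ can contribute $\ep^2$ to the energy of $u_1$, and these contributions are not summable. We shall show that, because $u_2$ is outgoing, a distant shell has little effect on a closer one. The first lemma measures how outgoing a solution is.

\begin{lemma}\label{transport}
On $r\ge1$ there are small $\tilde r/r-1,\ \Theta-1,\ \kappa_\pm-1\in S^0$, and $\beta\in S^{-1}$, with $\Omega\kappa_\pm\in S^{-1}$, such that
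\begin{equation}\label{factor}
\tilde r\,\square_\g u=\Theta(L_-+\beta)\cL u+r^{-2}\mathcal D(\tilde ru),\qquad
L_\pm=\pa_r\pm\kappa_\pm\pa_t,\quad\cL u=L_+(\tilde ru).
\end{equation}
Here $\mathcal D$ is a combination of $Z^{\le2}$ with bounded coefficients.

Let $\cC$ be the integral curve of $L_-$ from $(t,r,\omega)$ to the initial slice, and put $J_F(t,r,\omega)=\int_\cC r'|F|\,dr'$. If $\square_\g u=F$ with data $(f,g)$, then for $r\ge1$,
\begin{gather}
\|\cL u(r)\|_{L^2_{t,\omega}}\les\frac1r\big\|(f,|x|\nabla f,|x|g)\big\|_{L^2}+\sum_{\rho>r/2}\rho^{-\frac32}\|u\|_{2,\rho}+\|J_F(r)\|_{L^2_{t,\omega}},\label{tr1}\\
\|J_F(r)\|_{L^2_{t,\omega}}\les\sum_{\rho>r/2}\rho^{\frac12}\|F\|_{2,\rho}.\label{tr2}
\end{gather}
\end{lemma}

We use the ball of those $u_2$ with $u_2(0)=f_2$ and
\begin{equation}\label{ball}
\|u_2\|_{U_2}+\sup_{r\ge1}r\|\cL u_2(r)\|_{L^2_{t,\omega}}\le M\ep,\qquad M\ge1 .
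\end{equation}

\begin{lemma}\label{quadratic}
Let $u_2$ lie in this ball, let $B=(M\ep)^2$, and let $w$ solve $\square_\g w=F_{p_1}(u_2)$ with zero data. Then $|w|\les B$ and
\[
\|w\|_{m,\rho}^m\les B^m\rho\,\rho_T\ln^{1/10}(2\rho_T),\qquad 3\le m<\infty .
\]
\end{lemma}

Assume these lemmas for the moment. Theorem \ref{T1}(ii), applied to the free part of $u_1$, and Lemma \ref{quadratic} give $|u_1|\le C\ep+o(\ep)$ and, for $m\in\{q,2q\}$,
\[
X_{m,s_1}(u_1,\rho)\les\ep c_\rho+B\rho^\sigma\ln^{\frac1{10m}}(2\rho_T),\qquad\|c_\rho\|_{\ell^m}\le1 .
\]
By \eqref{life}, the right side is at most $\ep+o(\ep)$. By \eqref{key}, the sum $\sum_\rho\rho^{1/2}\|F_q(u_1)\|_{1,\rho}$ is $O(\ep^q)$ if $\sigma<0$. If $\sigma=0$, so that $q=7/2$, it is
\[
O\big(\ep^q+M^7\ep^7\ln^{11/10}(2T)\big)=o(\ep).
\]
Hence $\|\Phi(u_2)\|_{U_2}+\|Z^{\le2}\Phi(u_2)\|_{\LE}\le C\ep+o(\ep)$ by Theorem \ref{T1}.

Next, $q(1+\sigma)=q(q+5/2)/(2q-1)\ge7/2$. So \eqref{nl} gives
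\[
\|F_q(u_1)\|_{2,\rho}\les\rho^{1-q}\|u_1\|_{2q,\rho}^q\les\ep^q\rho^{2-q(1+\sigma)}\le\ep^q\rho^{-3/2}.
\]
With \eqref{weight}, \eqref{tr1} and \eqref{tr2}, this yields $r\|\cL\Phi(u_2)(r)\|_{L^2_{t,\omega}}\le C\ep+o(\ep)$. The same estimates, with zero source, apply to the free solution. So the ball \eqref{ball} has the required properties. \qed

\subsection{Proof of Lemma \ref{transport}}

Write $\m+\gamma^1=\mathbf h+\tilde r^2d\omega^2$, where $\mathbf h$ is a metric in $(t,r)$, and let $v=\tilde ru$. Then
\[
\tilde r\,\square_{\m+\gamma^1}u=\square_{\mathbf h}v-\tilde r^{-1}(\square_{\mathbf h}\tilde r)v+\tilde r^{-2}\Delta_\omega v,
\]
and the last two terms have the form $r^{-2}\mathcal Dv$. Factor the principal part of $\square_{\mathbf h}$ as $\Theta L_-L_+$. The remainder is a combination of $L_+$ and $L_-$ with coefficients in $S^{-1}$. The coefficient of $L_-$ vanishes, because the two-dimensional wave equation is conformally invariant, so that $L_+\tau=0$ implies $\square_{\mathbf h}\tau=0$. This proves \eqref{factor} when $\gamma^2=0$, with coefficients independent of $\omega$.

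The perturbation $\gamma^2$ adds $S^{-1}\pa^2+S^{-2}\pa$ to the wave operator. Since $\nabla=\omega\pa_r+O(r^{-1})\Omega$, its contribution modulo $r^{-2}\mathcal Dv$ is a combination of $\pa_t^2v$, $\pa_t\pa_rv$ and $\pa_r^2v$ with coefficients in $S^{-1}$. Factor the principal part again, for each $\omega$. This changes $\Theta$ and $\kappa_\pm$ by elements of $S^{-1}$, and the first order terms by $S^{-2}\pa$. Thus \eqref{factor} holds.

Every $a\in S^{-1}$ satisfies $\int_1^\infty\sup_{t,\omega}|a|\,dr<\infty$. Integrating \eqref{factor} along $\cC$, which ends at a point $(0,r_0,\omega)$, we therefore get
\[
|\cL u(t,r,\omega)|\les|\cL u(0,r_0,\omega)|+\int_\cC\frac{|Z^{\le2}u|}{r'}\,dr'+J_F(t,r,\omega).
\]
Since $\pa_t\kappa_-\in S^{-1}$, the flow of $L_-$ between two values of $r$, or from one such value to the initial slice, has Jacobian comparable to $1$. Minkowski's inequality, followed by the Cauchy--Schwarz inequality on each shell, gives \eqref{tr1} and \eqref{tr2}. \qed

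\subsection{Proof of Lemma \ref{quadratic}}\label{pfquad}

Take a smooth dyadic partition of unity $\phi_N(r)$, supported in $N/2\le r\le2N$, or in $r\le2$ if $N=1$. Write $w=\sum w_N$, where $w_N$ has zero data and source $F_N=\phi_NF_{p_1}(u_2)$. By \eqref{nl}, the quantities $k_\lambda$ for $w_N$ satisfy
\begin{equation}\label{kN}
k_\lambda\les B\frac{N_T}N\min(\lambda,N)^{1/2}\le B\lambda^{1/2}.
\end{equation}
Define $\theta_{\rho,N}$ by $\|Z^{\le2}w_N\|_{L^\infty L^2(A_\rho)}=B\rho^{1/2}\theta_{\rho,N}$. Then \eqref{sh2}, \eqref{shm} and \eqref{sob} give, for $m\ge3$,
\begin{gather*}
\theta_{\rho,N}\les\frac{N_T}N\min(1,N/\rho)^{1/2},\qquad\|w_N\|_{2,\rho}\les B\rho,\\
\|w_N\|_{m,\rho}^m\les B^m\rho\,\rho_T\,\theta_{\rho,N},\qquad\sup_{A_\rho}|w_N|\les B\rho^{-1/2}\theta_{\rho,N}.
\end{gather*}
We claim that
\begin{equation}\label{gain}
\theta_{\rho,N}\les\Big(\frac{\rho\ln(2N)}N\Big)^{1/10},\qquad\rho\le N\le T .
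\end{equation}
The two bounds on $\theta_{\rho,N}$ imply $\sum_N\theta_{\rho,N}^{1/m}\les\ln^{\frac1{10m}}(2\rho_T)$ for every fixed $m\ge1$, and the lemma follows by summing in $N$. In proving \eqref{gain}, we may assume that $N\ge320\rho$ and $\vartheta:=(\rho\ln N/N)^{1/2}\le1$.

\smallskip
\emph{Step 1: $w_N$ is outgoing.} Let $1\le r\le N/4$ and $v=\tilde ru_2$. Let $\zeta(r')\ge0$ be a cutoff at scale $N$, equal to $1$ on $[N/2,2N]$ and supported in $[N/4,4N]$. Then $J:=J_{F_N}\les N^{-1}\int_\cC\zeta v^2\,dr'$. By the Jacobian bound, the Sobolev inequality on $S^2$ and \eqref{ball},
\[
\sup_\omega\int_0^TJ\,dt\les N^{-1}\sum_{\rho'\sim N}\|u_2\|_{2,\rho'}^2\les B .
\]
On the other hand, integrate $L_+(\zeta v^2)$, for fixed $\omega$, over the region between $\cC$ and the initial slice. This gives
\[
\int_\cC(\kappa_++\kappa_-)\zeta v^2\,dr'=\int_{t=0}\kappa_+\zeta v^2\,dr'+\iint\big(L_+(\zeta v^2)+(\pa_t\kappa_+)\zeta v^2\big)\,dt'\,dr'.
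\]
By \eqref{ball}, the $L^2(dt\,dr\,d\omega)$ norms of $v$ and $L_+v$ on the support of $\zeta$ are $O(M\ep N^{1/2})$ and $O(M\ep N^{-1/2})$. Hence $\int_{S^2}\sup_tJ\,d\omega\les B/N$. Multiplying the two bounds, we get $\|J\|_{L^2_{t,\omega}}^2\les B^2/N$. Now \eqref{tr1} yields
\begin{equation}\label{out}
\|\cL w_N(r)\|_{L^2_{t,\omega}}\les Br^{-1/2},\qquad1\le r\le N/4 .
\end{equation}

\smallskip
\emph{Step 2: $w_N$ is small for $r\ll N$.} Extend $\kappa_+$ to $t<0$ by a reflection that preserves the bounds on two derivatives. Define $\tau$ by
\[
(\pa_r+\bp\kappa_+\pa_t)\tau=0,\qquad\tau=t\ \text{ for }r\le1 .
\]
Then $t-2r\le\tau\le\min(t,t+1-r/2)$. The first and second derivatives of $\kappa_+$ along $\pa_t$ and $\Omega$ are integrable in $r$. Differentiating the equation therefore shows that $|Z\tau|+|Z^2\tau|\les1$.

Fix $t_0\in[0,T]$ and put $\chi=\chi_0(40(\tau-t_0)/N)$, where $\chi_0$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. For $t\le t_0$, the support of $\chi$ lies in $\{t\ge t_0-N/20,\ r\le N/4\}$, so $\chi F_N=0$. Also $\chi=1$ for $t=t_0$ and $r\le N/80$. Since $L_+\chi=0$ for $r\ge2$, \eqref{factor} gives, for $t\le t_0$,
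\[
|\square_\g(\chi w_N)|\les N^{-1}\big(\mathbf 1_{r\ge2}\,r^{-1}|\cL w_N|+\langle r\rangle^{-2}|Z^{\le1}w_N|\big).
\]
By \eqref{out} and $\|w_N\|_{2,\rho'}\les B\rho'$, the bracket has $L^2L^2$ norm $O(B\ln^{1/2}N)$ on $r\le N/4$. The time interval involved has length $O(N)$. So \eqref{H2} with $k=0$ yields $\|\pa(\chi w_N)(t_0)\|_{L^2}\les B(\ln N/N)^{1/2}$. By Hardy's inequality,
\begin{equation}\label{low}
\|w_N\|_{L^\infty L^2(r\le4\rho)}\les B\rho^{1/2}\vartheta .
\end{equation}

\smallskip
\emph{Step 3: derivatives.} Let $\varphi$ be a space-time mollifier at the scale $\ell=\rho\vartheta^{2/5}/4$. Take it one-sided in time, so that only values in $(0,T)$ are used. This is possible because $\rho\le T$. Let $\rho\ge4$ and $|\alpha|\le2$. Use Lemma \ref{split} and \eqref{kN} with $\lambda\approx\ell$ if $\ell\ge1$, and the bound $\|\bp Z^\alpha w_N\|_{E^1}\les B$ if $\ell<1$. In both cases,
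\[
\|Z^\alpha w_N-\varphi*Z^\alpha w_N\|_{L^\infty L^2(A_\rho)}\les B\ell^{1/2}.
\]
Moving $Z^\alpha$ onto $\varphi$ and using \eqref{low}, we also have
\[
\|\varphi*Z^\alpha w_N\|_{L^\infty L^2(A_\rho)}\les(\rho/\ell)^2B\rho^{1/2}\vartheta .
\]
Both right sides are $O(B\rho^{1/2}\vartheta^{1/5})$, which is \eqref{gain}. For $\rho\le2$, the same argument applies to a Sobolev extension of $w_N$ across $\pa\mathcal K$, because $\|\pa^{\le3}w_N\|_{L^\infty L^2(r\le8)}\les B$ by Lemma \ref{VF}. \qed

\subsection{Two examples}\label{examples}

We finally explain the two special provisions in Theorem \ref{T3}. On Minkowski space, consider radial solutions of
\[
(\pa_t^2-\Delta)u_1=u_2^2,\qquad(\pa_t^2-\Delta)u_2=|u_1|^{p_2},\qquad f_1=g_1=0 .
\]
The fundamental solution is positive, so $u_2$ is bounded below by its free part. Let $h\in C_0^\infty(-1,1)$ be nonnegative and equal to $1$ on $[-1/2,1/2]$.

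First take $f_2=0$ and $g_2=\ep h(r)$. Then $ru_2\gtrsim\ep$ for $|t-r|\le1/4$ and $t\ge1$. By d'Alembert's formula, $ru_1\gtrsim\ep^2\ln t$ at $r=t-1$ for large $t$, while $u_1=0$ for $r\ge t+1$. Hence $\|\pa u_1(t)\|_{L^2}\gtrsim\ep^2\ln t$. So for $p_2\ge7/2$ the energy of $u_1$ does not remain $O(\ep)$, even for compactly supported data.

Next take $f_2=\ep r^{-1}h(r-L)$ and $g_2=0$, with $L$ large. These data have $D^0$ norm $O(\ep)$, uniformly in $L$. We have $u_2(L-r,r)\ge\ep/(2r)$ for $1\le r\le L$. So, if the solution exists up to time $L$,
\[
u_1(L,0)=\int_0^Lr\,u_2(L-r,r)^2\,dr\ge\frac{\ep^2}4\ln L .
\]
Since $L$ is arbitrary, some decay condition such as \eqref{weight} is needed for the solution to stay small.

\end{document}
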